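\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Ho}{{\mathcal H}}
\newcommand{\ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\newenvironment{rmk}{\begin{rem} \em}{\end{rem}}

\begin{document}

\title[Positively curved steady Ricci solitons]{Positively Curved Steady Ricci
Solitons with Linear Curvature Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that $\R^{4k}$, $k \geq 2$, carries a one-parameter family of complete
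noncollapsed steady gradient Ricci solitons which have positive sectional curvature
and linear curvature decay, but are not rotationally symmetric. These properties
characterise the Bryant soliton in dimensions three and four, and in every dimension
if the curvature operator is nonnegative. Our result shows that they do not
characterise it in general.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

In \cite{Chi} Chi found families of complete steady gradient Ricci solitons on
$\HH^{m+1}$ and $\OO^2$ whose distance spheres are squashed along the Hopf fibres.
The purpose of this paper is to prove that an explicit range of these solitons have
{\em positive sectional curvature}, and so to give a negative answer to a uniqueness
question for the Bryant soliton.

A steady gradient Ricci soliton consists of a Riemannian metric $\bar{g}$ and a
function $u$, the potential, satisfying
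\begin{equation} \label{soliton}
\ric(\bar{g}) + {\rm Hess}(u) = 0.
\end{equation}
A complete soliton of dimension $n+1$ is {\em noncollapsed} if there is a
$\kappa>0$ such that every ball of radius $r$ on which $|\Rm| \leq r^{-2}$ has volume
at least $\kappa r^{n+1}$. It has {\em linear curvature decay} if $|\Rm|$ times the
distance to a fixed point is bounded.

The basic example is Bryant's rotationally symmetric soliton \cite{Bry}. It exists in
every dimension $\geq 3$, is noncollapsed, and has positive curvature operator and
linear curvature decay. Perelman \cite{Pe} asserted that it is the only non-flat
noncollapsed steady soliton in dimension three, and this was proved by Brendle
\cite{Br1}. In higher dimensions Brendle \cite{Br2} showed that a steady soliton with
positive sectional curvature is rotationally symmetric, provided that its scalar
curvature is comparable to the inverse of the distance and its rescalings at infinity
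converge to round cylinders. Deng and Zhu \cite{DZ} then removed the hypothesis on the
rescalings at the price of a stronger curvature condition: a noncollapsed steady soliton
with nonnegative curvature operator and linear curvature decay is rotationally
symmetric. They also proved that in dimension four nonnegative sectional curvature is
enough.

Noncollapsing is needed here, in view of Cao's K\"ahler solitons \cite{Cao}. The decay
hypothesis is needed as well, since Lai \cite{La} has found noncollapsed steady
solitons with positive curvature operator and without rotational symmetry in all
dimensions $\geq 4$. Some curvature condition is required by the examples of Appleton
\cite{Ap} and Wink \cite{Wi} on vector bundles. This leaves the question of whether
Brendle's curvature condition suffices in the theorem of Deng and Zhu: {\em is the
Bryant soliton the only noncollapsed steady soliton with positive sectional curvature
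and linear curvature decay?}

We show that the answer is no in every dimension $4m+4 \geq 8$
(Theorem \ref{mainthm}). For each $s \in (0,1]$ there is a soliton with all of these
properties whose curvature tensor at the tip is $(1-s)$ times that of the round sphere
plus $s$ times that of $\HH\PP^{m+1}$. In dimension $16$ there is a second family, with
the Cayley plane in place of $\HH\PP^4$. As $s \to 0$ the solitons tend to Bryant's, so
uniqueness fails even locally. At infinity they look like cylinders over the non-round
Einstein spheres of Jensen \cite{Je} and Bourguignon--Karcher \cite{BK}.

The existence and the asymptotics of these metrics are contained in \cite{Chi}. We
reprove them, since this takes little extra work, but our contribution is the sign of
the curvature. This does not follow from continuity, even for small $s$. The
sectional curvatures decay at two different rates, and for every $s>0$ the distance
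spheres eventually move a definite distance away from the round metric. For small $s$
one can think of them as following, backwards in time, the positively curved ancient
Ricci flows of Bakas, Kong and Ni \cite{BKN}. However, positive curvature of the
hypersurfaces says nothing about the planes transverse to them.

We use flow-invariant regions for the cohomogeneity one equations, a method employed
for existence problems in, for instance, \cite{DW2}, \cite{Ap}, \cite{Wi} and
\cite{Chi}. Our region is cut out by inequalities between components of the curvature
tensor. In \S 1 we compute this tensor and reduce positivity to a few scalar
inequalities, and in \S 2 we prove that these persist along the flow. The asymptotics
are treated in \S 3. In \S 4 we show that there is no counterexample of cohomogeneity
one when the dimension is not divisible by four. Without a symmetry assumption, we do
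not know the answer in those dimensions above four.

\section{\bf Background on Hopf fibrations and steady solitons}

Let $g$ be the metric of curvature $1$ on $S^n$, and consider a Hopf fibration with
fibre $S^p$ and base of dimension $q = n-p$. Our main cases are
\[
(p,q) = (3,4m), \;\; m \geq 1, \qquad \mbox{and} \qquad (p,q) = (7,8).
\]
The complex Hopf fibration, with $p=1$, will be needed only for \S 4. We put
$N := q+3p-1 = (n-1)+2p$. In the main cases
\begin{equation} \label{numerology}
n-1 \geq 2p, \qquad 12 \leq N \leq 2(n-1).
\end{equation}

Write $\V$ and $\Ho$ for the vertical and horizontal distributions and $A$ for the
O'Neill tensor of $g$. For $U \in \V$ the map $J_U X := A_X U$ is a skew endomorphism
of $\Ho$, and $J_U J_W + J_W J_U = -2g(U,W)$. We consider the metrics
\begin{equation} \label{metric}
\bar{g} = dt^2 + g_t, \qquad g_t = f(t)^2\, g|_{\V} + h(t)^2\, g|_{\Ho}
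\end{equation}
on $(0,\infty) \times S^n$, with potentials $u=u(t)$. A dot denotes $d/dt$. Set
\[
x = \frac{f^2}{h^2}, \quad w = \frac{x}{h^2}, \quad \eta = \frac{1-x}{h^2}, \quad
L_1 = \frac{\dot f}{f}, \quad L_2 = \frac{\dot h}{h}, \quad D = L_2 - L_1, \quad
c = D\sqrt{w},
\]
and
\[
\alpha = -\frac{\ddot f}{f}, \quad \beta = \frac{1}{f^2} - L_1^2, \quad
\gamma = -\frac{\ddot h}{h}, \quad \delta = w - L_1 L_2, \quad
\zeta = \frac{1}{h^2} - L_2^2 .
\]

Given a $g$-orthonormal basis $U_1, \ldots, U_p$ of $\V$ at a point, let
$E_0 = \partial_t$, $E_i = U_i/f$ and $J_i = J_{U_i}$. Inner products and norms will
refer to $\bar g$. Our sign convention is that $\Rm(P,Q,P,Q)$ is positive on the round
sphere.

\begin{lemma} \label{curv}
Let $P = \sum_{i=0}^p \lambda_i E_i + X$ and $Q = \sum_{i=0}^p \mu_i E_i + Y$, where
$X,Y \in \Ho$. Put $\pi_{ij} = \lambda_i \mu_j - \lambda_j \mu_i$ and
$Z_i = \lambda_i Y - \mu_i X$. Then, with sums running from $1$ to $p$,
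\begin{align*}
\Rm(P,Q,P,Q) = {} & \alpha \sum_i \pi_{0i}^2 + \beta \sum_{i<j} \pi_{ij}^2
   + \gamma |Z_0|^2 + \delta \sum_i |Z_i|^2 \\
 & + \zeta |X \wedge Y|^2 + 3\eta \sum_i \la J_i X, Y \ra^2 \\
 & + 6 \eta \sum_{i<j} \pi_{ij} \la J_i J_j X, Y \ra
   \pm 6c \sum_i \pi_{0i} \la J_i X, Y \ra .
\end{align*}
The last sign is a fixed one and will play no role.
\end{lemma}

\begin{proof}
The metric $g_t$ is $h^2$ times the canonical variation of $g$ with parameter $x$. We
apply the formulae of \cite[9.28 and 9.69]{Be}, using that the fibres are totally
geodesic and that $g$ has constant curvature. They show that vertical planes have
$g_t$-curvature $f^{-2}$, that the components of the curvature tensor $\Rm^t$ of $g_t$
with an odd number of horizontal arguments vanish, and that
\begin{align*}
\Rm^t(X,Y,X,Y) &= h^{-2}|X \wedge Y|^2 + 3\eta \sum_i \la J_i X,Y \ra^2, \\
\Rm^t(X,E_i,Y,E_j) &= h^{-2} \la E_i,E_j \ra \la X,Y \ra - \eta \la J_j X, J_i Y \ra .
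\end{align*}
The second expression equals $w \la X,Y \ra$ if $i=j$, and $\eta \la J_iJ_jX,Y \ra$
otherwise.

The shape operator is $L_2\, {\rm Id} - D\, \Pi$, where $\Pi$ is the projection onto
$\V$. The Gauss equation produces the coefficients $\beta, \delta, \zeta$, and the
Riccati equation produces $\alpha$ and $\gamma$. The only nonzero components of the
$g_t$-covariant derivative of $\Pi$ are those of the form
$\la (\nabla_X \Pi) E_i, Y \ra = \sqrt{w} \la J_i X,Y \ra$. By the Codazzi equation, the
only nonzero components of $\Rm$ with exactly one argument $E_0$ therefore have two
horizontal arguments, and $\Rm(X,E_0,Y,E_i) = \pm c \la J_iX,Y \ra$.

So for $0 \leq i < j \leq p$ we have $\Rm(X,E_i,Y,E_j) = \la \Omega_{ij}X,Y \ra$, where
$\Omega_{0j} = \pm c J_j$ and $\Omega_{ij} = \eta J_iJ_j$ ($i \geq 1$) are skew. The
Bianchi identity gives $\Rm(X,Y,E_i,E_j) = 2 \la \Omega_{ij}X,Y \ra$. These two types of
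component contribute respectively $2$ and $4$ times
$\pi_{ij} \la \Omega_{ij} X,Y \ra$ to $\Rm(P,Q,P,Q)$.
\end{proof}

Because $P \wedge Q$ is decomposable, the two cross terms can be estimated separately.
Decomposability is exploited in a similar way in Thorpe's method; see \cite{VZ} for the
homogeneous metrics on spheres.

\begin{lemma} \label{criterion}
Let $p=3$ or $7$. Then $\bar g$ has positive sectional curvature wherever
\[
\eta \geq 0, \quad \gamma, \delta, \zeta > 0, \quad
\alpha(\zeta + 3\eta) > 9c^2, \quad \beta(\zeta+3\eta) > 9 \eta^2 .
\]
\end{lemma}

\begin{proof}
Any plane has a basis $P,Q$ such that $\mu_0=0$ and the vertical parts of $P$ and $Q$
are orthogonal. We choose the $U_i$ so that these parts are multiples of $E_1$ and
$E_2$. Then $\pi_{02}$ and $\pi_{12}$ are the only $\pi_{ij}$, $i<j$, which can be
nonzero. Let $\omega_1 = \la J_2X,Y \ra$ and $\omega_2 = \la J_1J_2X,Y \ra$.

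The vectors $X, J_1X, \ldots, J_pX$ are orthogonal and of equal length. The vector
$J_1J_2X$ has this length too and is orthogonal to $X$ and $J_2X$. It lies in the span
of the $J_iX$: for $p=3$ we have $J_1J_2 = \pm J_3$, and for $p=7$ the span is the whole
orthogonal complement of $X$ in $\Ho$. Hence
\[
\omega_1^2 + \omega_2^2 \leq \sum_i \la J_iX,Y \ra^2 \leq |X \wedge Y|^2 .
\]
By Lemma \ref{curv}, $\Rm(P,Q,P,Q)$ is at least
\begin{align*}
& \left( \alpha \pi_{02}^2 - 6|c\, \pi_{02}\, \omega_1| + (\zeta+3\eta)\omega_1^2 \right)
+ \left( \beta \pi_{12}^2 - 6\eta |\pi_{12}\, \omega_2| + (\zeta+3\eta)\omega_2^2 \right) \\
& \qquad + \zeta \left( |X \wedge Y|^2 - \omega_1^2 - \omega_2^2 \right)
+ \gamma |Z_0|^2 + \delta \sum_i |Z_i|^2 .
\end{align*}
The first two brackets are positive definite by hypothesis. So the sum is positive
unless all the $\pi_{ij}$, all the $Z_i$ and $X \wedge Y$ vanish, that is, unless
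$P \wedge Q = 0$.
\end{proof}

Lemma \ref{curv} also shows that the Ricci tensor of $\bar g$ is diagonal. Its
eigenvalues on $\partial_t$, $\V$ and $\Ho$ are
\begin{equation} \label{ricci}
\begin{gathered}
\rho_0 = p\alpha + q\gamma, \qquad \rho_1 = \alpha + (p-1)\beta + q\delta, \\
\rho_2 = \gamma + p\delta + (q-1)\zeta + 3p\eta .
\end{gathered}
\end{equation}
The soliton equation (\ref{soliton}) says that
\begin{equation} \label{rho}
\rho_0 = -\ddot u, \qquad \rho_1 = -\dot u L_1, \qquad \rho_2 = -\dot u L_2 .
\end{equation}
In terms of $\xi := pL_1 + qL_2 - \dot u$ this takes the usual form (cf. \cite{DW1})
\begin{equation} \label{system}
\dot L_i + \xi L_i = r_i \quad (i=1,2), \qquad \dot \xi = -pL_1^2 - qL_2^2,
\end{equation}
where
\[
r_1 = \frac{p-1}{f^2} + qw, \qquad r_2 = \frac{N}{h^2} - 2pw = N\eta + (n-1)w
\]
are the Ricci eigenvalues of $g_t$. Their difference is
\[
r_2 - r_1 = b\,\eta, \qquad b := q+2p - \frac{p-1}{x} = n+1 - (p-1)\frac{\eta}{w}.
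\]
Thus $g_t$ is Einstein exactly when $x=1$ or
\[
x = x_* := \frac{p-1}{q+2p}.
\]
For $p=3$ the second value gives Jensen's metric, and for $p=7$ that of Bourguignon and
Karcher.

We record some consequences of (\ref{system}). Directly from the definitions,
\begin{equation} \label{basic}
\begin{gathered}
\dot x = -2xD, \qquad \dot w = -2w(L_2+D), \qquad \dot\eta = 2wD - 2L_2\eta, \\
\dot D + \xi D = b\eta, \qquad \dot c + (\xi + L_2 + D)c = b\eta\sqrt{w}, \qquad
\xi L_2 = r_2 + \gamma + L_2^2,
\end{gathered}
\end{equation}
and
\begin{equation} \label{rdot}
\dot r_1 = -2L_1r_1 - 4qwD, \qquad \dot r_2 = -2L_2r_2 + 4pwD .
\end{equation}
Differentiating $\alpha = \xi L_1 - r_1 - L_1^2$ gives
\[
\dot\alpha + \xi\alpha = \xi L_1^2 - (pL_1^2+qL_2^2)L_1 + 4qwD,
\]
and there is a similar formula for $\gamma$. With (\ref{rho}) they become
\begin{align}
\dot\alpha + \xi\alpha &= \rho_1L_1 + qD(3w+\delta), \label{alphaeq} \\
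\dot\gamma + \xi\gamma &= \rho_2L_2 - pD(3w+\delta). \label{gammaeq}
\end{align}

We shall need the solutions for which the whole sphere collapses to a point at $t=0$.
Singular initial value problems of this kind are treated in general in \cite{Buz}, but
in our case a direct argument is short.

\begin{lemma} \label{local}
For each $s \in \R$ the system $(\ref{system})$ has a solution near $t=0$, depending
continuously on $s$, in which $f$, $h$ and $\dot u$ are odd analytic functions and
\[
f = t - \frac{1+3s}{6}\, t^3 + O(t^5), \qquad h = t - \frac{1}{6}\, t^3 + O(t^5).
\]
It defines a smooth steady soliton on a ball about the origin of $\R^{n+1}$.
\end{lemma}

\begin{proof}
Put $z=t^2$ and $\vartheta = 2z\, d/dz$, and write
\[
f = t e^{z a_1}, \quad h = te^{za_2}, \quad L_i = t^{-1} + t\, l_i, \quad
\xi = nt^{-1} + t\, k .
\]
The equations become $\vartheta W = MW + zG(z,W)$ for $W=(a_1,a_2,l_1,l_2,k)$, with $G$
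entire. The linear part $\vartheta W = MW$ reads
\begin{align*}
\vartheta a_i &= l_i - 2a_i, \qquad \vartheta k = -k - 2(pl_1+ql_2), \\
\vartheta l_1 &= -(n+1)l_1 - k - 2(n-1)a_1 + 4q(a_1-a_2), \\
\vartheta l_2 &= -(n+1)l_2 - k - 2(n-1)a_2 - 4p(a_1-a_2).
\end{align*}
In the variables $(a_1-a_2,\, l_1-l_2)$ it has eigenvalues $0$ and $-(n+3)$. In the
variables $(pa_1+qa_2,\, pl_1+ql_2,\, k)$ it has eigenvalues $0$, $-3$ and $-(n+1)$. The
kernel of $M$ is parametrised by $(a_1,a_2)$, and we let $W_0$ be its element with
$a_1 = -(1+3s)/6$ and $a_2=-1/6$.

The matrices $2j-M$, $j \geq 1$, have uniformly bounded inverses. Consider the power
series $\sum_{j\geq1} W_jz^j$ with norm $\sum |W_j| \varepsilon^j \leq 1$. For small
$\varepsilon$, locally uniformly in $s$, the map
$W - W_0 \mapsto (\vartheta-M)^{-1}(zG(z,W))$ is a contraction of this set. Its fixed
point is the required solution.

Finally, $\bar g = dt^2 + h^2 g + (f^2-h^2)\,g|_{\V}$, and $f^2-h^2$ is $t^4$ times an
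analytic function of $t^2$. The tensor $t^4 g|_{\V}$ has polynomial coefficients on
$\R^{n+1}$. This is clear for $p=1,3$. For $p=7$ it holds because the quadratic Hopf map
$\R^{16} \to \R^9$ pulls the Euclidean metric back to $4t^2dt^2 + 4t^4 g|_{\Ho}$. Hence
$\bar g$ is smooth at the origin.
\end{proof}

We denote this soliton, extended to its maximal interval of existence, by
$(\bar g_s, u_s)$. Its initial values are
\begin{equation} \label{initial}
\alpha = \beta = 1+3s, \qquad \gamma = \delta = \zeta = 1, \qquad
\eta = c = DL_2 = s \qquad (t=0).
\end{equation}
For $s=0$ we have $f=h$ and obtain the Bryant soliton. The metric of $\HH\PP^{m+1}$ or
$\OO\PP^2$ with curvature in $[1,4]$ is given by $f = \sin t \cos t$, $h = \sin t$, and
it has the values (\ref{initial}) with $s=1$. If $\Rm_{\PP}$ is its curvature tensor and
$\Rm_{S}$ that of the unit sphere, then at the origin
\begin{equation} \label{tip}
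\Rm(\bar g_s) = (1-s)\, \Rm_S + s\, \Rm_{\PP}.
\end{equation}

\section{\bf Steady solitons with positive sectional curvature}

In this section $p=3$ or $7$, and $0 < s \leq 1$. We begin with an elementary remark on
integrating factors.

\begin{lemma} \label{ode}
Suppose that $\dot\phi + a\phi > 0$ on $(0,T)$, that $\phi = O(1/t)$ as $t \to 0$, and
that $t\,a(t)$ tends to a limit greater than $1$ as $t \to 0$. Then $\phi>0$ on $(0,T)$.
If $\phi$ and $a$ extend continuously to $T$, then also $\phi(T)>0$.
\end{lemma}

\begin{proof}
The function $\phi \exp(\int a)$ is strictly increasing and tends to zero with $t$.
\end{proof}

Our invariant region is defined in terms of
\[
\sigma := \zeta - \eta = w - L_2^2 \qquad \mbox{and} \qquad \Xi := \gamma - DL_2 .
\]
Both are equal to $1-s$ at $t=0$. Note that
\begin{equation} \label{deltarho}
\delta = \sigma + DL_2, \qquad \rho_2 = \gamma + p\delta + (q-1)\sigma + N\eta .
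\end{equation}

\begin{lemma} \label{key}
We have
\begin{equation} \label{sigmaeq}
\frac{d}{dt}\left( \frac{\sigma}{w} \right) = \frac{2L_2}{w}\, \Xi
\end{equation}
and
\begin{equation} \label{Xieq}
\begin{split}
\dot\Xi + (\xi - L_2 - D)\,\Xi = {} & \sigma \left( (n-1)L_2 - 4pD \right) \\
 & + (p-1)L_2 \left( 2(\eta - DL_2) + \frac{\eta^2-c^2}{w} \right).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first equation follows from $\sigma/w = 1 - L_2^2/w$, the relation
$\dot L_2 = -\gamma - L_2^2$, and (\ref{basic}). By (\ref{basic}) and (\ref{gammaeq}),
\[
\dot\Xi + \xi\,\Xi = (\rho_2 - b\eta)L_2 - pD(3w+\delta) + D(\gamma + L_2^2).
\]
We substitute (\ref{deltarho}), together with $\gamma = \Xi + DL_2$, $w = \sigma+L_2^2$
and $N-b = (p-1)(2+\eta/w)$. The right-hand side becomes
\[
(L_2+D)\,\Xi + \sigma\left( (n-1)L_2 - 4pD \right)
+ (p-1)L_2 \left( 2\eta + \frac{\eta^2}{w} - 2DL_2 - D^2 \right),
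\]
and $D^2 = c^2/w$.
\end{proof}

\begin{rmk}
For the complex Hopf fibration, $\sigma=0$ is the K\"ahler condition $f = h\dot h$. The
last term of (\ref{Xieq}) is then absent, so the locus $\sigma=\Xi=0$ is invariant. It
contains Cao's soliton \cite{Cao}. For $p>1$ this locus is not invariant, but we shall
see that the extra term has a favourable sign. The solitons with $s=1$ may be regarded
as quaternionic and octonionic counterparts of Cao's.
\end{rmk}

\begin{prop} \label{invariant}
The soliton $\bar g_s$ is defined for all $t>0$, and on $(0,\infty)$ we have
\[
x_* < x < 1, \qquad 0 < L_1 < L_2, \qquad \sigma \geq 0, \qquad \Xi \geq 0 .
\]
\end{prop}

\begin{proof}
Suppose first that $s<1$. Let $(0,T)$ be the largest interval on which the solution
exists and satisfies
\begin{equation} \label{region}
x_* < x < 1, \qquad \sigma > 0, \qquad \Xi > 0 .
\end{equation}
By (\ref{initial}) we have $T>0$. On $(0,T)$ the functions $\eta$, $b$, $r_1$ and $r_2$
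are positive, and $b<n+1$. We shall apply Lemma \ref{ode} repeatedly on this interval.
Its hypotheses at $t=0$ hold because $t\xi \to n$, $tL_i \to 1$ and $t\sqrt{w} \to 1$.

\medskip
(i) By (\ref{system}) and (\ref{basic}), the functions $L_1$, $L_2$ and $D$ are
positive. Hence $x$ is decreasing and $\gamma = \Xi + DL_2 > 0$. Since $\sigma>0$ we
also have $L_2 < \sqrt{w}$.

\medskip
(ii) Let $\Psi = (x-x_*)L_2 - xD$. Using $xb = (q+2p)(x-x_*)$ we find
\[
\dot\Psi + (\xi - 2L_2)\Psi
= (x-x_*)\left( (p-1)\eta + (n-1)w - 2L_2^2 \right) + 2xD^2 > 0 .
\]
So $\Psi>0$. The derivative of $h^2(x-x_*)$ is $2h^2\Psi$, and so $h^2(x-x_*)$ is
increasing.

\medskip
(iii) Let $\Theta = (n-1)L_2 - 4pD$. Then
\[
\dot\Theta + \xi\Theta = (n-1)^2 w + 4p(p-1)\frac{\eta^2}{w}
+ \left( (n-1)N - 4p(n+1) \right)\eta .
\]
By the inequality of arithmetic and geometric means, the first two terms add up to at
least $4(n-1)(p-1)\eta$. The right-hand side is therefore at least
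$\left( (n-1)(N-4) - 8p \right)\eta$, which is positive by (\ref{numerology}). So
$\Theta>0$.

\medskip
(iv) From (\ref{basic}) we obtain
\[
\frac{d}{dt}(\eta-c) + (\xi + L_2 + D + 2\sqrt{w})(\eta-c)
= \eta \left( \xi - L_2 + D - (b-2)\sqrt{w} \right).
\]
The right-hand side is positive, because
\[
\xi - L_2 = \frac{r_2+\gamma}{L_2} > \frac{(n-1)w}{L_2} > (n-1)\sqrt{w} > (b-2)\sqrt{w}.
\]
Hence $\eta > c > DL_2$.

\medskip
(v) By (iii) and (iv), the right-hand side of (\ref{Xieq}) is positive on $(0,T)$. By
(\ref{sigmaeq}), $\sigma/w$ is increasing there.

\medskip
Assume that $T$ is finite. The functions $f<h$ are increasing, and
$0 < L_1 < L_2 < \sqrt{w} < 1/h$. In particular $\dot h<1$, and $\dot\xi$ is bounded on
$[T/2,T)$. So $(f,h,L_1,L_2,\xi)$ remains in a compact subset of the domain of
(\ref{system}), and the solution continues past $T$. At $T$ we have $x<1$ by (i) and
$x>x_*$ by (ii). We also have $\sigma>0$ and $\Xi>0$ there, by (v) and Lemma \ref{ode}.
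This contradicts the choice of $T$, so $T=\infty$.

Now let $s=1$. By continuous dependence on $s$, all the inequalities of the proposition
hold in their weak form for as long as the solution exists. The compactness argument
just given then shows that it exists for all $t$. The functions $L_1\exp(\int\xi)$ and
$D\exp(\int\xi)$ are nondecreasing, and positive for small $t$. So $L_1>0$ and $D>0$
everywhere. Thus $x$ is strictly decreasing, which gives $x_*<x<1$.
\end{proof}

From Proposition \ref{invariant}, (\ref{deltarho}) and (\ref{basic}) we see that on
$(0,\infty)$
\begin{equation} \label{conseq}
\begin{gathered}
\gamma \geq DL_2 > 0, \qquad \delta \geq DL_2 > 0, \qquad \zeta \geq \eta > 0, \\
\rho_2 \geq N\eta, \qquad \xi L_2 \geq N\eta + (n-1)w .
\end{gathered}
\end{equation}
It remains to bound $\alpha$ and $\beta$ from below. Let $\tau = D/L_2 \in (0,1)$. By
(\ref{rho}),
\begin{equation} \label{tau}
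L_1 = (1-\tau)L_2, \qquad \rho_1 = (1-\tau)\rho_2 \geq (1-\tau)N\eta .
\end{equation}

\begin{prop} \label{alpha}
On $(0,\infty)$ we have $\alpha > 9c^2/(4\eta)$.
\end{prop}

\begin{proof}
By (\ref{basic}),
\[
\frac{d}{dt}\left( \frac{c^2}{\eta} \right) + \xi\, \frac{c^2}{\eta}
= 2bwD - \frac{c^2}{\eta}\left( \xi + 2D + \frac{2wD}{\eta} \right)
\leq 2(n+1)wD - \frac{\xi wD^2}{\eta}.
\]
Let $\phi = \alpha - 9c^2/(4\eta)$, which is bounded near $t=0$. Combining this
inequality with (\ref{alphaeq}) and $\delta>0$, we get
\[
\frac{\dot\phi + \xi\phi}{wD} \geq \frac{\rho_1L_1}{wD} + \frac{9\,\xi D}{4\eta}
- \left( \frac{9}{2}(n+1) - 3q \right).
\]
The last bracket equals $\frac32(N+4)$, which is at most $2N$ because $N \geq 12$. By
(\ref{conseq}) and (\ref{tau}), the first two terms add up to at least
\[
\frac{N(1-\tau)^2}{\tau}\,\frac{\eta}{w} + \frac{9(n-1)\tau}{4}\,\frac{w}{\eta}
+ \frac{9}{4}N\tau \;\geq\; 3(1-\tau)\sqrt{N(n-1)} + \frac{9}{4}N\tau .
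\]
Since $n-1 \geq N/2$, we have $3\sqrt{N(n-1)} > 2N$, and so this quantity exceeds $2N$.
Hence $\dot\phi+\xi\phi>0$, and Lemma \ref{ode} applies.
\end{proof}

\begin{prop} \label{beta}
On $(0,\infty)$ we have $\beta > 9\eta/4$.
\end{prop}

\begin{proof}
The inequality holds at $t=0$ by (\ref{initial}). Suppose that it first fails at
$t_1>0$. Since $f^{-2} = (w+\eta)^2/w$ and $L_1<L_2$,
\[
\beta = 2\eta + \frac{\eta^2}{w} + w - L_1^2 \geq 2\eta + \frac{\eta^2}{w} + \delta .
\]
So at $t_1$ we have $\delta \leq \eta/4$ and $w \geq 4\eta$. It follows that
\[
DL_2 \leq \delta \leq \frac{\eta}{4}, \qquad
L_2^2 \geq L_1L_2 = w - \delta \geq \frac{15}{4}\,\eta, \qquad \tau \leq \frac{1}{15}.
\]
By (\ref{ricci}) and (\ref{tau}), and because $N = q + 3(p-1) + 2$,
\[
\alpha = \rho_1 - (p-1)\beta - q\delta
\geq \left( \frac{14}{15}N - \frac{9}{4}(p-1) - \frac{q}{4} \right)\eta > \eta .
\]
Moreover $D(w-\eta) \leq D(w-\delta) = DL_2L_1 \leq \eta L_1/4$. Using
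$\dot\beta = 2L_1(\alpha-\beta)$ and (\ref{basic}), we conclude that at $t_1$
\[
\frac{d}{dt}\left( \beta - \frac94\,\eta \right) = 2L_1\alpha - \frac92\, D(w-\eta)
\geq \left( 2 - \frac98 \right)\eta L_1 > 0 .
\]
This is impossible at the first zero of a function which starts out positive.
\end{proof}

\begin{cor} \label{positive}
For $0<s\leq 1$, the metric $\bar g_s$ on $\R^{n+1}$ is complete and has positive
sectional curvature.
\end{cor}

\begin{proof}
The distance $t$ from the origin ranges over $[0,\infty)$, so the metric is complete. By
(\ref{conseq}) we have $\zeta+3\eta \geq 4\eta$. Together with (\ref{conseq}) and
Propositions \ref{alpha} and \ref{beta}, this gives the hypotheses of Lemma
\ref{criterion} for $t>0$. At the origin, (\ref{tip}) shows that the sectional
curvatures fill the interval $[1,1+3s]$.
\end{proof}

\section{\bf Asymptotics and noncollapsing}

We now determine the geometry at infinity. With \S 4 in mind, we allow $p=1$ in the next
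result,  with $q \geq 2$. The scalar curvature of $\bar g$ is denoted by $R$.

\begin{prop} \label{asymp}
Consider a complete steady soliton of the form $(\ref{metric})$ on $\R^{n+1}$ with
positive sectional curvature, and suppose that $x$ tends to a limit $x_\infty$. Then
$x_\infty \in \{1, x_*\}$, and $h^2/t$ and $tR$ tend to positive limits. Moreover
$L_i = O(t^{-1})$, $\alpha, \gamma = O(t^{-2})$, and $R$ is a strictly decreasing
function of $t$.
\end{prop}

\begin{proof}
Let $y=-\dot u$, so that $y(0)=0$ and $\dot y = \rho_0>0$. By Hamilton's identity
\cite{Ha}, $R+y^2$ is constant. As $R>0$, it follows that $y$ increases to a finite
limit $y_\infty>0$, and that $R$ is strictly decreasing. The functions $f$ and $h$ are
positive and concave on $(0,\infty)$, whence $0 \leq L_i \leq 1/t$. In particular
$\xi \to y_\infty$.

The plane spanned by $X \in \Ho$ and $J_1X$ has curvature $\zeta+3\eta>0$, so $x<4/3$.
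Therefore $h^2r_2 = N-2px$ is bounded below by a positive constant, and $w/r_2$ is
bounded. So is $w/r_1$. By (\ref{rdot}), $\dot r_i/r_i = O(1/t)$. The equation
\[
\frac{d}{dt}\left( \frac{L_i}{r_i} \right)
+ \left( \xi + \frac{\dot r_i}{r_i} \right)\frac{L_i}{r_i} = 1
\]
now shows that $L_i/r_i \to 1/y_\infty$. This means that
\[
\frac{d}{dt}f^2 \to \frac{2(p-1+qx_\infty^2)}{y_\infty}, \qquad
\frac{d}{dt}h^2 \to \frac{2(N-2px_\infty)}{y_\infty} > 0 .
\]
The quotient of these limits must be $x_\infty$. This is the quadratic equation
$r_1=r_2$, whose roots are $1$ and $x_*$.

It also follows that $w=O(1/t)$ and $tL_2 \to 1/2$. If $x_\infty>0$ then $tL_1 \to 1/2$.
If $x_\infty=0$ then $p=1$, $r_1=qx/h^2$, and $tL_1 \to 0$. The right-hand sides of
(\ref{alphaeq}) and (\ref{gammaeq}) are $O(t^{-2})$. Since $\xi \to y_\infty > 0$, the
same is true of $\alpha$ and $\gamma$. Finally $R = y(pL_1+qL_2) + p\alpha+q\gamma$, so
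$tR$ has a positive limit.
\end{proof}

Let us apply this to $\bar g_s$, with $p=3$ or $7$ and $0<s\leq1$. By Proposition
\ref{invariant}, $x$ is decreasing and lies in $(x_*,1)$, so $x_\infty = x_*$. The
metrics $g_t/t$ therefore converge to a non-round Einstein metric $g_*$ on $S^n$.

Let $t_j \to \infty$, and use the coordinate $\varsigma = (t-t_j)/\sqrt{t_j}$. The metric
$t_j^{-1}\bar g_s$ has warping functions $f/\sqrt{t_j}$ and $h/\sqrt{t_j}$. On bounded
$\varsigma$-intervals these converge to positive constants, and their first two
$\varsigma$-derivatives are $O(t_j^{-1/2})$ and $O(t_j^{-1})$. Hence
$t_j^{-1}\bar g_s$ converges in $C^2_{\rm loc}$ to the cylinder $d\varsigma^2+g_*$.

In particular there is a $v>0$ such that, for each point $o$ at distance $t$ from the
origin, the ball $B(o,\sqrt{1+t})$ has volume at least $v(1+t)^{(n+1)/2}$. Suppose that
$|\Rm| \leq r^{-2}$ on $B(o,r)$. As $(1+t)R$ is bounded below by a positive constant, we
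have $r \leq C\sqrt{1+t}$ for a fixed $C \geq 1$. The Bishop--Gromov inequality then
gives ${\rm vol}\, B(o,r) \geq vC^{-(n+1)}r^{n+1}$. Thus $\bar g_s$ is noncollapsed.
Since the sectional curvature is positive, $|\Rm|$ is bounded by a multiple of $R$, so
the curvature decay is linear.

The origin is the only maximum point of $R$, and the ratio of the largest to the
smallest sectional curvature there is $1+3s$. So different values of $s$ give
non-homothetic metrics, and none of them is rotationally symmetric. Altogether we have
proved the following.

\begin{thm} \label{mainthm}
Let $\PP$ be $\HH\PP^{m+1}$, $m \geq 1$, or $\OO\PP^2$, and let $n+1$ be its real
dimension. For each $s \in (0,1]$ there is a complete steady gradient Ricci soliton
$\bar g_s$ on $\R^{n+1}$ with the following properties.
\begin{enumerate}
\item[$($i$)$] Its sectional curvature is positive.
\item[$($ii$)$] It is noncollapsed and has linear curvature decay. The scalar curvature
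times the distance to the origin tends to a positive constant.
\item[$($iii$)$] Its rescalings at infinity converge to the cylinder over the Jensen
sphere $S^{4m+3}$, respectively the Bourguignon--Karcher sphere $S^{15}$.
\item[$($iv$)$] Its curvature tensor at the origin is $(1-s)\Rm_S + s\,\Rm_{\PP}$.
\end{enumerate}
These solitons are pairwise non-homothetic and are not rotationally symmetric. \qed
\end{thm}

\begin{rmk}
As $s \to 0$, the metrics $\bar g_s$ converge on compact sets to the Bryant soliton. By
(iii), all the members of a family have the same asymptotic cylinder, up to scale. So
the uniqueness theorem of \cite{Br2} has no analogue for these cylinders.
\end{rmk}

\begin{rmk}
Symmetric spaces of compact type have nonnegative curvature operator. For $s<1$ it
follows from (iv) that $\bar g_s$ has positive curvature operator near the origin. By
the theorem of Deng and Zhu \cite{DZ}, its curvature operator must have a negative
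eigenvalue somewhere else. We do not claim that $s=1$ is the largest value for which the
sectional curvature is positive.
\end{rmk}

\section{\bf Other dimensions}

We finish by showing that the restriction on the dimension in Theorem \ref{mainthm} is
forced by the symmetry.

\begin{prop} \label{otherdim}
Let $n+1 \geq 3$ be not divisible by $4$, and let $(M^{n+1},\bar g,u)$ be a complete
noncollapsed steady gradient Ricci soliton with positive sectional curvature. If a
compact connected Lie group $G$ acts isometrically on $M$ with cohomogeneity one, then
the soliton is rotationally symmetric.
\end{prop}

\begin{proof}
The potential is strictly concave, so $M$ is noncompact. By \cite{GM} it is
diffeomorphic to $\R^{n+1}$. Having one end, it is a vector bundle over a non-principal
orbit. This orbit is closed and contractible, hence a point. For $\varphi \in G$ the
gradient of $u - u\circ\varphi$ is parallel, hence zero. So $u$ is invariant.

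The group $G$ acts transitively on the sphere $S^n$ of directions at the fixed point.
The homogeneous metrics on spheres are listed in \cite{Zi}. For even $n$ they are all
round, and we are done. For $n \equiv 1 \pmod 4$, either the $G$-invariant metrics are
all round, or they are obtained by rescaling the fibre and base of a complex Hopf
fibration. So we may assume that $\bar g$ has the form (\ref{metric}) with $p=1$. Then
$x_*=0$ and $b=q+2$.

Let $\psi = \log x$ and $\nu = fh^qe^{-u}$, so that $\dot\nu/\nu = \xi$. By
(\ref{basic}),
\[
\frac{d}{dt}\left( \nu\psi\dot\psi \right)
= \nu\dot\psi^2 + 2(q+2)\,\frac{\nu}{h^2}\,(x-1)\psi \geq 0 .
\]
As $\nu\psi\dot\psi$ vanishes at $t=0$, the function $\psi^2$ is nondecreasing. If
$\psi \equiv 0$ the soliton is rotationally symmetric. Otherwise $x$, which is less than
$4/3$, converges to a limit different from $1$. By Proposition \ref{asymp} this limit is
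$0$, while $h^2=O(t)$ and $|\Rm| = O(1/t)$. For a small fixed $\varepsilon$, the balls
of radius $r=\varepsilon\sqrt{t}$ centred at a large distance $t$ from the origin then
satisfy $|\Rm| \leq r^{-2}$. Their volume is at most a constant times
$\sqrt{t}\, f(2t)h(2t)^q = o(r^{n+1})$. This contradicts noncollapsing.
\end{proof}

\begin{cor}
In a dimension $n+1 \geq 5$, there is a complete noncollapsed steady gradient Ricci
soliton with positive sectional curvature which has cohomogeneity one under a compact
connected group and is not rotationally symmetric if and only if $n+1$ is divisible by
$4$. \qed
\end{cor}

\begin{thebibliography}{bbbbb}

\bibitem[Ap]{Ap} A. Appleton, {\em A family of non-collapsed steady Ricci solitons in
   even dimensions greater or equal to four}, arXiv:1708.00161.
\bibitem[BKN]{BKN} I. Bakas, S. Kong and L. Ni, {\em Ancient solutions of Ricci flow on
   spheres and generalized Hopf fibrations}, J. reine angew. Math., {\bf 663}, (2012),
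   209-248.
\bibitem[Be]{Be} A. Besse, {\em Einstein manifolds}, Springer-Verlag, (1987).
\bibitem[BK]{BK} J.-P. Bourguignon and H. Karcher, {\em Curvature operators: pinching
   estimates and geometric examples}, Ann. Sci. \'Ecole Norm. Sup., {\bf 11}, (1978),
   71-92.
\bibitem[Br1]{Br1} S. Brendle, {\em Rotational symmetry of self-similar solutions to the
   Ricci flow}, Invent. Math., {\bf 194}, (2013), 731-764.
\bibitem[Br2]{Br2} S. Brendle, {\em Rotational symmetry of Ricci solitons in higher
   dimensions}, J. Diff. Geom., {\bf 97}, (2014), 191-214.
\bibitem[Bry]{Bry} R. Bryant, {\em Ricci flow solitons in dimension three with
   ${\rm SO}(3)$-symmetries}, preprint, (2005).
\bibitem[Buz]{Buz} M. Buzano, {\em Initial value problem for cohomogeneity one gradient
   Ricci solitons}, J. Geom. Phys., {\bf 61}, (2011), 1033-1044.
\bibitem[Cao]{Cao} H.-D. Cao, {\em Existence of gradient K\"ahler-Ricci solitons},
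   Elliptic and Parabolic Methods in Geometry, A. K. Peters, (1996), 1-16.
\bibitem[Chi]{Chi} H. Chi, {\em Non-shrinking Ricci solitons of cohomogeneity one from
   the quaternionic Hopf fibration}, arXiv preprint, (2024).
\bibitem[DW1]{DW1} A. Dancer and M. Wang, {\em On Ricci solitons of cohomogeneity one},
   Ann. Glob. Anal. Geom., {\bf 39}, (2011), 259-292.
\bibitem[DW2]{DW2} A. Dancer and M. Wang, {\em Some new examples of non-K\"ahler Ricci
   solitons}, Math. Res. Lett., {\bf 16}, (2009), 349-363.
\bibitem[DZ]{DZ} Y. Deng and X. Zhu, {\em Higher dimensional steady Ricci solitons with
   linear curvature decay}, J. Eur. Math. Soc., {\bf 22}, (2020), 4097-4120.
\bibitem[GM]{GM} D. Gromoll and W. Meyer, {\em On complete open manifolds of positive
   curvature}, Ann. Math., {\bf 90}, (1969), 75-90.
\bibitem[Ha]{Ha} R. Hamilton, {\em The formation of singularities in the Ricci flow},
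   Surveys in Differential Geometry, {\bf 2}, International Press, (1995), 7-136.
\bibitem[Je]{Je} G. Jensen, {\em Einstein metrics on principal fibre bundles}, J. Diff.
   Geom., {\bf 8}, (1973), 599-614.
\bibitem[La]{La} Y. Lai, {\em A family of 3D steady gradient solitons that are flying
   wings}, J. Diff. Geom., {\bf 126}, (2024), 297-328.
\bibitem[Pe]{Pe} G. Perelman, {\em The entropy formula for the Ricci flow and its
   geometric applications}, arXiv:math/0211159.
\bibitem[VZ]{VZ} L. Verdiani and W. Ziller, {\em Positively curved homogeneous metrics on
   spheres}, Math. Z., {\bf 261}, (2009), 473-488.
\bibitem[Wi]{Wi} M. Wink, {\em Cohomogeneity one Ricci solitons from Hopf fibrations},
   Comm. Anal. Geom., {\bf 31}, (2023), 625-676.
\bibitem[Zi]{Zi} W. Ziller, {\em Homogeneous Einstein metrics on spheres and projective
   spaces}, Math. Ann., {\bf 259}, (1982), 351-358.

\end{thebibliography}
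\end{document}
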